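\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newcommand{\tnorm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Sharp estimates for data assimilation by stabilized FEM]{Sharp error estimates for data assimilation by stabilized finite element methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the known error estimates for finite element data assimilation subject to Poisson's equation, the approximation error is raised to the H\"older exponent $\tau<1$ of the continuous problem. We determine how much of this loss is necessary. For elements of degree $m$, solutions in $H^{k+1}$ with $k\le m$, and measurement error $\delta$, a stabilized method has an $H^j$-error, $j=0,1$, of order
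\[
h^{k+1-j}+\Phi\big(h^{k+m}|\log h|^{m-1}\big)+\Phi(\delta),
\]
where $\Phi$ is the modulus of conditional stability. We prove a matching lower bound for all methods that use the source term only through its elementwise moments of degree $m$. For $m=k$ the known $H^1$-rate is doubled, up to a logarithm and until the order of interpolation is reached. For $m$ large enough the exponent $\tau$ disappears from the interior discretization error, and an estimate of C\'ea type holds for every solution in $H^1$.
\newline\newline
Keywords: data assimilation, unique continuation, finite elements, stabilization, optimal recovery
\end{abstract}

\maketitle

\section{Introduction}
We consider the computation of a solution of Poisson's equation in a domain $\Omega$ when its boundary values are unknown and measurements are given in a subdomain instead. The problem is ill-posed, but under an a priori bound it is H\"older stable on every $G\Subset\Omega$, with some exponent $\tau\in(0,1)$. Burman, Hansbo and Larson \cite[Theorem 1]{BHL} used affine elements with a penalty on the gradient jumps and proved
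\begin{equation}\label{old}
\|u-u_h\|_{L^2(G)}\le C\big(h^\tau\|u\|_{H^2(\Omega)}+h^{\tau-1}\delta\big),
\end{equation}
where $\delta$ is the size of the measurement error.

Burman, Nechita and Oksanen \cite{BNO} obtained the order $h^{\tau k}$ for elements of degree $k$ and $u\in H^{k+1}(\Omega)$; see also \cite{DMS,BL}. They showed that faster convergence must be paid for by greater sensitivity to $\delta$, and asked for faster methods that keep the optimal balance between the two. The best rates known to us are $h^{\tau(k+1)}$ in $L^2(G)$, due to Monsuur and Stevenson \cite{MS} and, for stabilized methods, to Burman, Lu and Oksanen \cite{BLO}, and $h^{\tau k}$ in $H^1(G)$, see \cite{BLO,BL}. Each of these is the approximation error raised to the power $\tau$. The full order has been obtained under additional assumptions, such as a finite dimensional trace \cite{BO} or a smoother harmonic part \cite[Section 1]{BLO}.

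We show that the ill-posedness need only act on the approximation error measured in a negative norm, which is much smaller. This gives higher rates with no additional assumption on the solution. We also show that the resulting estimate is sharp up to a constant.

\subsection{Model problem}
Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded connected Lipschitz polygon or polyhedron. We write $B_r$ for the ball of radius $r$ centered at the origin. The measurements are taken in $\omega=B_{r_1}\Subset\Omega$, and we fix $R'>R>r_1$ with $B_R\Subset\Omega\Subset B_{R'}$. The norm and seminorm of $H^l(X)$ are $\|\cdot\|_{l,X}$ and $|\cdot|_{l,X}$, the space $H^{-l}(X)$ is the dual of $H^l_0(X)$, and $X$ is omitted when $X=\Omega$.

The unknown $u\in H^1(\Omega)$ satisfies
\begin{equation}\label{Poisson}
-\Delta u=f\quad\text{in }\Omega .
\end{equation}
We are given $\tilde f=f+\delta f$ and $\tilde u_0=u|_\omega+\delta u_0$, where
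\[
\|\delta u_0\|_{0,\omega}+\|\delta f\|_{-1}\le\delta .
\]
The error is measured in $H^j(G)$, where $j\in\{0,1\}$ and $G\subseteq\Omega$ is open and nonempty. The case $G=\Omega$ is allowed. For an integer $k\ge0$, the modulus of conditional stability is
\[
\Phi(t):=\sup\{\|v\|_{j,G}:\ \Delta v=0\text{ in }\Omega,\ \|v\|_{k+1}\le1,\ \|v\|_{0,\omega}\le t\}.
\]
It is nondecreasing, and $\Phi(Ct)\le C\Phi(t)$ for $C\ge1$. Constant functions show that $\Phi(t)\ge ct$ for $t\le1$.

\begin{lemma}[Propagation of smallness]\label{3sphere}
If $G\Subset\Omega$, there are $C>0$ and $\tau\in(0,1)$ such that $\|v\|_{j,G}\le C\|v\|_{0,\omega}^\tau\|v\|_0^{1-\tau}$ for all harmonic $v$. Hence
\begin{equation}\label{holder}
\Phi(t)\le Ct^\tau .
\end{equation}
\end{lemma}
\begin{proof}
For $j=0$ see \cite[Theorem 5.1]{ARRV}. For $j=1$, enlarge $G$ and use Caccioppoli's inequality.
\end{proof}

Below, $\tau\in(0,1)$ is any exponent for which \eqref{holder} holds. Our main result, Theorems \ref{upper} and \ref{lower}, is that the smallest worst-case error attainable with elements of degree $m\ge k$, for $\|u\|_{k+1}\le1$ and $G\not\subset\overline\omega$, is comparable to
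\begin{equation}\label{main}
h^{k+1-j}+\Phi\big(h^{k+m}|\log h|^{m-1}\big)+\Phi(\delta).
\end{equation}
For exact data the orders of convergence compare as follows, with a logarithm omitted in the middle column.
\begin{center}
\medskip
\begin{tabular}{|c|c|c|c|}
\hline
Norm & \cite{MS,BLO} & $m=k$ & $m$ large\\ \hline
$L^2(G)$ & $\tau(k+1)$ & $\min(k+1,2\tau k)$ & $k+1$\\ \hline
$H^1(G)$ & $\tau k$ & $\min(k,2\tau k)$ & $k$\\ \hline
\end{tabular}
\medskip
\end{center}
The regularity is $u\in H^{k+1}(\Omega)$ in every column, so raising the degree does not improve the earlier estimates. The $L^2$-rate for $k=m=1$ is the known one, and the lower bound shows that it is final for affine elements.

\section{Derivation of the discrete model}
Let $\{\cT_h\}_h$ be a shape regular, quasi-uniform family of conforming simplicial meshes of $\Omega$, with interior faces $\cF_I$. Fix integers $m\ge1$ and $0\le k\le m$. For $n\ge1$, let $X_h^n$ be the space of continuous piecewise polynomials of degree $n$. We put $a(v,w):=(\nabla v,\nabla w)$ and
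\begin{gather*}
V_h:=X_h^m,\qquad V_h^0:=V_h\cap H^1_0(\Omega),\\
Z_h:=\{w\in V_h: a(w,\mu)=0\ \ \forall\mu\in V_h^0\}.
\end{gather*}
The constants hidden in $\lesssim$ and $\simeq$ may depend on $\Omega,\omega,G,k,m$, the mesh regularity and other fixed parameters. They do not depend on $h$, $\delta$, the parameter $\eps$ below, or the functions involved. We always assume $h\le h_0$, where $h_0$ has the same dependence. Set
\[
\rho:=|\log h|^{-1},\qquad \eps_h:=h^{k+m}\rho^{1-m},
\]
so that $h\le\rho\le1$ and $h^{k+m}\le\eps_h\le h^{k+1}$.

The measurements are fitted with a weight that, for $m\ge2$, decays in a layer of width $\rho$ at $\partial\omega$:
\[
(v,w)_\chi:=\int_\omega\chi vw\,dx,\qquad \chi:=\Big(\frac{b}{\rho+b}\Big)^{2m-2},\qquad b(x):=r_1^2-|x|^2 .
\]
Let $\ell(x):=\min(\rho,\operatorname{dist}(x,\partial\omega))$. Then $b/(\rho+b)\simeq\ell/\rho$, and its derivatives of order $n\ge1$ are $O(\rho^{-1}\ell^{1-n})$. Therefore, in $\omega$,
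\begin{equation}\label{chi}
\chi\simeq(\ell/\rho)^{2m-2},\qquad |D^n\chi|\lesssim\ell^{-n}\chi\quad(n\le m).
\end{equation}
With $\jump{\partial_n^iv}$ the jump of the $i$th normal derivative, the stabilization is
\[
s(v,w):=\sum_{K\in\cT_h}(D^{k+1}v,D^{k+1}w)_K+\gamma\sum_{F\in\cF_I}\sum_{i=1}^kh^{2(i-k)-1}(\jump{\partial_n^iv},\jump{\partial_n^iw})_F .
\]
We write $\|v\|_\chi^2=(v,v)_\chi$ and, corresponding to the two sums, $|v|_s^2=s(v,v)=|v|_\cT^2+\gamma|v|_\cF^2$.

The method is: find $(u_h,\lambda_h)\in V_h\times V_h^0$ such that
\begin{align}
(u_h,v_h)_\chi+\eps^2s(u_h,v_h)+a(v_h,\lambda_h)&=(\tilde u_0,v_h)_\chi&&\forall v_h\in V_h,\label{da1}\\
a(u_h,\mu_h)-\beta a(\lambda_h,\mu_h)&=\langle\tilde f,\mu_h\rangle&&\forall\mu_h\in V_h^0.\label{da2}
\end{align}
Here $\beta=0$ if $\eps\le h^k$, and $\beta=1$ otherwise. We assume throughout that one of the following holds:
\begin{itemize}
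\item[(A)] $\gamma>0$ is fixed and $\eps_h\le\eps\le1$;
\item[(B)] $\gamma=0$, $k\ge1$, $m\ge k+d-1$ and $\eps_h\le\eps\le h^k$.
\end{itemize}

For $k=m=1$ and $\eps=h$, choice (A) is the method of \cite{BHL}, with $h$ in place of the face diameters. The term with $\beta$ is the dual stabilization used in \cite{BNO,BLO}, and jumps of higher derivatives are familiar from the ghost penalty \cite{Bu}. Choice (B) penalizes only the deviation from $X_h^k$, as subgrid viscosity does \cite{Gu}. The idea that a richer test space can replace the jump penalty is taken from \cite{DMS,BL}. All integrals are assumed to be evaluated exactly.

\section{Preliminary technical results}
Let $i_h:H^1(\Omega)\to V_h$ be the Scott--Zhang interpolant \cite{SZ}. It is local, maps $H_0^1(\Omega)$ into $V_h^0$, and has the usual elementwise approximation properties. In particular
\begin{equation}\label{approx}
\|z-i_hz\|_1\lesssim h^l\|z\|_{l+1},\qquad0\le l\le m.
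\end{equation}
Define $\Pi_hw\in V_h^0$ by $a(\Pi_hw,\mu)=a(w,\mu)$ for all $\mu\in V_h^0$. Trace and inverse inequalities give
\begin{equation}\label{inverse}
|w|_\cT+|w|_\cF\lesssim h^{-k}\|w\|_1,\qquad w\in V_h.
\end{equation}

We use two further published results. The first is Rychkov's theorem \cite{Ry}: a bounded Lipschitz domain $X$ has a single linear extension operator $\cE$ that is bounded from $H^l(X)$ to $H^l(\mathbb R^d)$ for every integer $l$, negative or not.

The second is the interior estimate of Nitsche and Schatz \cite[Theorem 5.1]{NS}. Let $Q\Subset Q'$ be fixed concentric balls, covered by a shape regular, quasi-uniform mesh of sufficiently small size $t$. Let $v\in H^{m+1}(Q')$, and let $w$ be a finite element function of degree $m$ with $a(v-w,\mu)=0$ for all such functions $\mu$ supported in $Q'$. Then
\begin{equation}\label{NS}
\|v-w\|_{1,Q}\lesssim t^m\|v\|_{m+1,Q'}+\|v-w\|_{1-m,Q'} .
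\end{equation}

Galerkin errors gain one power of $h$ for each derivative removed from the norm. We record this with the norm
\[
N_h(y):=\sum_{l=0}^mh^{-l}\|y\|_{1-l}.
\]
The first two lemmas give bounds in $N_h$ without using elliptic regularity on $\Omega$.

\begin{lemma}\label{proj}
Let $X$ be $\Omega$ or a fixed ball. There is a linear operator $\cP$, bounded on $H^l(X)$ for every integer $l$, such that
\[
\Delta\cP w=0,\qquad\|w-\cP w\|_{l,X}\lesssim\|\Delta w\|_{l-2,X}.
\]
If $X=\Omega$ and $w\in Z_h$, then $N_h(w-\cP w)\lesssim\|\Delta w\|_{-1}$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the fundamental solution of $-\Delta$, and let $\psi\in C_0^\infty(\mathbb R^d)$ equal one near $\overline X$. Put $\cP w:=w+(\Gamma*(\psi\,\cE\Delta w))|_X$. Convolution with $\Gamma$ gains two derivatives locally, which gives the first assertions.

If $w\in Z_h$ and $z\in H_0^{l+1}(\Omega)$ with $0\le l\le m$, then
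\[
|a(w,z)|=|a(w,z-i_hz)|\lesssim h^l\|\Delta w\|_{-1}\|z\|_{l+1}.
\]
Thus $\|\Delta w\|_{-1-l}\lesssim h^l\|\Delta w\|_{-1}$, and the last assertion follows.
\end{proof}

\begin{lemma}\label{ritz}
For every $u\in H^1(\Omega)$ there is $r_hu\in V_h$ such that
\[
a(u-r_hu,\mu)=0\quad\forall\mu\in V_h^0,\qquad N_h(u-r_hu)\lesssim\inf_{v\in V_h}\|u-v\|_1 .
\]
\end{lemma}
\begin{proof}
Let $D=B_{R'}$ and let $\cE_0:H^1(\Omega)\to H^1_0(D)$ be a bounded extension. Let $P$ be the orthogonal projection, for the product $(\nabla\cdot,\nabla\cdot)_D$, onto the closed subspace
\[
\widetilde V_h:=\{w\in H_0^1(D):w|_\Omega\in V_h\}.
\]
Take $v$ attaining the infimum, and set $y=\cE_0(u-v)$ and $r_hu=v+(Py)|_\Omega$. Then $\eta:=u-r_hu$ is the restriction of $y-Py$. This gives $\|\eta\|_1\lesssim\|u-v\|_1$. It also gives the orthogonality, since functions in $V_h^0$ extended by zero belong to $\widetilde V_h$.

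Let $1\le l\le m$. Extend $g\in H_0^{l-1}(\Omega)$ by zero and solve $-\Delta z=g$ with $z\in H_0^1(D)$. As $D$ is a ball, $\|z\|_{l+1,D}\lesssim\|g\|_{l-1}$. The function $z-\cE_0(z-i_hz)$ lies in $\widetilde V_h$, so
\[
|(\eta,g)|=|(\nabla(y-Py),\nabla\cE_0(z-i_hz))_D|\lesssim h^l\|u-v\|_1\|g\|_{l-1}.\qedhere
\]
\end{proof}

The next lemma explains the weight. When tested against discrete harmonic functions, the data term behaves like a negative norm.

\begin{lemma}\label{weight}
Let $w\in Z_h$, or let $w\in L^2(\Omega)$ be harmonic. Then
\[
|(y,w)_\chi|\lesssim\eps_hh^{-k}N_h(y)\|w\|_\chi\qquad\forall y\in H^1(\Omega).
\]
\end{lemma}
\begin{proof}
Let $Q$ be a ball of radius $r\le1$ with $5Q\subset\omega$. We first find a smooth $v_Q$ such that
\begin{equation}\label{local}
(r/h)^{m-1}\|w-v_Q\|_{0,Q}+\sum_{l=0}^{m-1}r^l|v_Q|_{l,Q}\lesssim\|w\|_{0,5Q}.
\end{equation}
Fix a large constant $C_0$. If $r\le C_0h$, take $v_Q=0$. If $r>C_0h$ and $w$ is harmonic, take $v_Q=w$.

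In the remaining case, rescale so that $r=1$ and the mesh size is $t=h/r<1/C_0$. By \eqref{NS} with $v=0$ we have $\|w\|_{1,4Q}\lesssim\|w\|_{0,5Q}$. For $z\in H_0^{m+1}(3Q)$ the interpolant of $z$ is supported in $4Q$, whence
\[
|a(w,z)|=|a(w,z-i_hz)|\lesssim t^m\|w\|_{0,5Q}\|z\|_{m+1,3Q}.
\]
Let $v_Q=\cP w$, with $X=3Q$ in Lemma \ref{proj}. That lemma and interior regularity of harmonic functions give
\[
\|w-v_Q\|_{1-m,3Q}\lesssim t^m\|w\|_{0,5Q},\qquad\|v_Q\|_{m+1,2Q}\lesssim\|w\|_{0,5Q}.
\]
Now \eqref{NS} on $Q\Subset2Q$ yields $\|w-v_Q\|_{1,Q}\lesssim t^m\|w\|_{0,5Q}$, and \eqref{local} follows.

Next take a locally finite Whitney cover of $\omega$ by balls $Q$ with centers $x_Q$ and radii $r_Q=\ell(x_Q)/10$, such that the balls $5Q$ have bounded overlap. Take a subordinate partition of unity with $|D^n\psi_Q|\lesssim r_Q^{-n}$. These exist with uniform constants because $\ell$ is $1$-Lipschitz. Write $\chi w=g_0+g_1$, where
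\[
g_0=\sum_Q\psi_Q\chi(w-v_Q),\qquad g_1=\sum_Q\psi_Q\chi v_Q.
\]
The second sum is finite, so $g_1\in C_0^\infty(\omega)$. On $5Q$ we have $\chi\simeq(r_Q/\rho)^{2m-2}$. By \eqref{chi} and \eqref{local},
\begin{align*}
h^{1-m}\|\psi_Q\chi(w-v_Q)\|_0+\|\psi_Q\chi v_Q\|_{m-1}&\lesssim(r_Q/\rho)^{2m-2}r_Q^{1-m}\|w\|_{0,5Q}\\
&\lesssim\rho^{1-m}\|\chi^{1/2}w\|_{0,5Q}.
\end{align*}
Squaring and summing, we obtain $h^{1-m}\|g_0\|_0+\|g_1\|_{m-1}\lesssim\rho^{1-m}\|w\|_\chi$. Therefore
\[
|(y,w)_\chi|\le\|y\|_0\|g_0\|_0+\|y\|_{1-m}\|g_1\|_{m-1}\lesssim h^m\rho^{1-m}N_h(y)\|w\|_\chi.\qedhere
\]
\end{proof}

The layer is thin enough that discarding it loses almost nothing.

\begin{lemma}\label{shell}
For every harmonic $v\in L^2(\Omega)$,
\[
\|v\|_{0,B_{r_1+3\rho}}\lesssim\|v\|_\chi+\eps_h\|v\|_0.
\]
\end{lemma}
\begin{proof}
In $B_R$ expand $v=\sum_nv_n$ in homogeneous harmonic polynomials. These are orthogonal on each $B_r$, and $\|v_n\|_{0,B_r}$ is proportional to $r^{n+d/2}$. We may assume $r_1+3\rho\le R_0:=(r_1+R)/2$. Put $L=(k+m)/\log(R/R_0)$. For $n>L/\rho$,
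\[
\|v_n\|_{0,B_{r_1+3\rho}}\le(R_0/R)^n\|v_n\|_{0,B_R}\le h^{k+m}\|v_n\|_{0,B_R}.
\]
For $n\le L/\rho$ the ratio $((r_1+3\rho)/(r_1-\rho))^{n+d/2}$ is bounded, so $\|v_n\|_{0,B_{r_1+3\rho}}\lesssim\|v_n\|_{0,B_{r_1-\rho}}$. Sum the squares and use that $\chi\gtrsim1$ on $B_{r_1-\rho}$.
\end{proof}

For $F\in\cF_I$ with neighboring elements $K^\pm$, let $Q_F\subset K^+\cup K^-$ be the ball of radius $c_1h$ centered at the barycenter of $F$, where $c_1>0$ is small and fixed. These balls have bounded overlap. The following lemma serves both the upper and the lower bound.

\begin{lemma}\label{glue}
Let $p_K$, $K\in\cT_h$, be polynomials of degree at most $m$, and put $p_F=p_{K^+}-p_{K^-}$. There is $W\in C^\infty(\overline\Omega)$ such that, for all $K$,
\[
\sum_{l=0}^{m+1}h^{2l}|W-p_K|_{l,K}^2\lesssim\sum_{F:\operatorname{dist}(F,K)\le Ch}\|p_F\|_{0,Q_F}^2 .
\]
\end{lemma}
\begin{proof}
Choose a smooth partition of unity $\{\psi_K\}$ on $\overline\Omega$, with $\psi_K$ supported within distance $h$ of $K$ and $|D^l\psi_K|\lesssim h^{-l}$. Set $W=\sum_K\psi_Kp_K$. On $K$ we have $W-p_K=\sum_{K'}\psi_{K'}(p_{K'}-p_K)$, where $\operatorname{dist}(K,K')\le h$.

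Since $\Omega$ is Lipschitz, such $K$ and $K'$ are joined by a path in $\Omega$ of length $O(h)$, which may be chosen to avoid all subsimplices of codimension two. Hence $p_{K'}-p_K$ is a signed sum of boundedly many $p_F$ with $\operatorname{dist}(F,K)\le Ch$. For each of them, $h^l|p_F|_{l,K}\lesssim\|p_F\|_{0,Q_F}$ by equivalence of norms on polynomials. Leibniz' rule finishes the proof.
\end{proof}

We now strengthen the discrete Poincar\'e inequality of \cite[Lemma 2]{BHL}. The approximation is simultaneous in a scale of norms, in the spirit of \cite{BS}.

\begin{lemma}\label{smooth}
For $w\in V_h$ put $\|w\|_h:=\|w\|_\chi+|w|_\cT+|w|_\cF$. There is $U\in H^{k+1}(\Omega)$ with
\begin{equation}\label{U}
\|U\|_{k+1}+h^{-k}N_h(w-U)\lesssim\|w\|_h .
\end{equation}
Moreover,
\begin{equation}\label{res}
\|\Delta w\|_{-1}\lesssim h^k\|w\|_h+\|\Pi_hw\|_1 .
\end{equation}
\end{lemma}
\begin{proof}
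Let $p_K$ be the $L^2(K)$-projection of $w$ onto polynomials of degree $k$. Taylor expansion in the normal direction gives
\[
\|p_F\|_{0,Q_F}\lesssim\sum_{i=0}^kh^{i+1/2}\|\partial_n^ip_F\|_{0,F}.
\]
On $F$, the function $\partial_n^ip_F$ differs from $\jump{\partial_n^iw}$ by traces of $\partial_n^i(w-p_{K^\pm})$, whose norms are $O(h^{k+1/2-i}|w|_{k+1,K^\pm})$. Since $\jump w=0$, we get
\[
\sum_F\|p_F\|_{0,Q_F}^2\lesssim h^{2k+2}(|w|_\cT^2+|w|_\cF^2).
\]
The function $W$ of Lemma \ref{glue} thus satisfies $|W|_{k+1}+h^{-k}\|w-W\|_1\lesssim\|w\|_h$. By Poincar\'e's inequality,
\[
\|W\|_{k+1}\lesssim|W|_{k+1}+\|W\|_{0,B_{r_1/2}}\lesssim\|w\|_h.
\]
Let $S$ be the Fourier projection onto $|\xi|\le1/h$ and put $U=(S\cE w)|_\Omega$. Writing $w=W+(w-W)$ we find, for $0\le l\le m$,
\[
\|U\|_{k+1}+h^{-k-l}\|w-U\|_{1-l}\lesssim\|W\|_{k+1}+h^{-k}\|w-W\|_1 .
\]
This proves \eqref{U}, and also \eqref{res} if $k=0$.

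For $k\ge1$ let $g=-\Delta U$. If $z\in H_0^1(\Omega)$, then
\[
(g,z)=(g,z-i_hz)+a(U-w,i_hz)+a(\Pi_hw,i_hz),
\]
and so $\|g\|_{-1}\lesssim h\|g\|_0+h^k\|w\|_h+\|\Pi_hw\|_1$. Splitting the Fourier transform of $\cE g$ into low and high frequencies shows that, for every $\theta>0$,
\[
h\|g\|_0\le\theta\|g\|_{-1}+C_\theta h^k\|g\|_{k-1}.
\]
For small $\theta$ the first term is absorbed, and the second is bounded by \eqref{U}. Finally $\|\Delta(w-U)\|_{-1}\lesssim h^k\|w\|_h$, which gives \eqref{res}.
\end{proof}

\begin{lemma}\label{jumps}
If $k\ge1$ and $m\ge k+d-1$, then
\[
|w|_\cF\lesssim|w|_\cT+h^{-k}\|\Pi_hw\|_1\qquad\forall w\in V_h.
\]
\end{lemma}
\begin{proof}
The Lagrange interpolant $y\in X_h^k$ of $w$ satisfies $\|w-y\|_1\lesssim h^k|w|_\cT$. By \eqref{inverse} it suffices to prove $|y|_\cF\lesssim h^{-k}\|\Pi_hy\|_1$.

We use the standard bubble function argument \cite{Ve}. Let $b_K$ and $b_F$ be the element and face bubbles, of degrees $d+1$ and $d$. In $a(y,\mu)=a(\Pi_hy,\mu)$ take first $\mu=\sum_Kh^2b_K\Delta y|_K$ and then $\mu=\sum_Fhb_F\jump{\partial_ny}$, with the jump extended constantly in the normal direction. Both functions have degree at most $k+d-1$ and belong to $V_h^0$. Elementwise integration by parts and inverse inequalities give
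\[
\sum_Kh^2\|\Delta y\|_{0,K}^2+\sum_Fh\|\jump{\partial_ny}\|_{0,F}^2\lesssim\|\Pi_hy\|_1^2 .
\]
For $i\ge2$ we have $\jump{\partial_n^iy}=\jump{\partial_n^{i-2}\Delta y}-\Delta_F\jump{\partial_n^{i-2}y}$, where $\Delta_F$ is the tangential Laplacian. Since $\jump y=0$, induction and inverse inequalities yield $\sum_Fh^{2i-1}\|\jump{\partial_n^iy}\|_{0,F}^2\lesssim\|\Pi_hy\|_1^2$ for $1\le i\le k$.
\end{proof}

\section{Error analysis - upper bounds}
On $V_h$ we use the triple norm
\[
\tnorm w^2:=\|w\|_\chi^2+\eps^2|w|_s^2+\|\nabla\Pi_hw\|_0^2 .
\]
We have
\begin{equation}\label{control}
\|w\|_h\lesssim\eps^{-1}\tnorm w,
\end{equation}
directly in case (A) and by Lemma \ref{jumps} in case (B). In view of \eqref{U}, $\tnorm\cdot$ is indeed a norm. The exact solution enters the estimates through
\[
M_h(u):=\inf_{v\in V_h}\big(h^{-k}\|u-v\|_1+|v|_s\big).
\]
If $u\in H^{k+1}(\Omega)$, its derivatives of order at most $k$ have no jumps. Taking $v=i_hu$ and using a trace inequality, we obtain
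\begin{equation}\label{MA}
M_h(u)\lesssim\|u\|_{k+1}.
\end{equation}
In case (B) the stabilization vanishes on $X_h^k$, so that
\begin{equation}\label{MB}
M_h(u)\le h^{-k}\inf_{v\in X_h^k}\|u-v\|_1 .
\end{equation}

We first prove conditional stability for finite element functions. We then bound the discrete error $u_h-r_hu$ in the triple norm and combine the two results. As in \cite{BNO,MS}, stability comes from splitting off a harmonic part. Here the remainder may be much larger than $\eps$ in $L^2(\omega)$, and Lemma \ref{weight} prevents it from being amplified.

\begin{proposition}\label{stab}
For all $w\in V_h$,
\[
\|w\|_{j,G}\lesssim\big(h^{k+1-j}+\Phi(\eps)\big)\,\eps^{-1}\tnorm w .
\]
\end{proposition}
\begin{proof}
Normalize so that $\tnorm w=\eps$. Then $\|w\|_h\lesssim1$ by \eqref{control}, and $\|\Pi_hw\|_1\lesssim\eps$. Take $U$ from Lemma \ref{smooth} and write $w=v+y_1+y_2$, where
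\begin{gather*}
v=\cP U,\qquad y_2=(I-\cP)\Pi_hw,\\
y_1=(I-\cP)(w-\Pi_hw)+\cP(w-U).
\end{gather*}
The function $v$ is harmonic, and $w-\Pi_hw\in Z_h$. Lemmas \ref{proj} and \ref{smooth} give
\[
\|v\|_{k+1}\lesssim1,\qquad N_h(y_1)\lesssim h^k+\eps,\qquad\|y_2\|_1\lesssim\eps .
\]
Apply Lemma \ref{weight} to the last term of $\|v\|_\chi^2=(w-y_2,v)_\chi-(y_1,v)_\chi$. Since $\eps_h\le\min(\eps,h^k)$, we obtain
\[
\|v\|_\chi\lesssim\eps+\eps_hh^{-k}(h^k+\eps)\lesssim\eps .
\]
Lemma \ref{shell} now gives $\|v\|_{0,\omega}\lesssim\eps$, and hence $\|v\|_{j,G}\lesssim\Phi(\eps)$. Finally $\|y_1+y_2\|_j\lesssim h^{k+1-j}+\eps$ and $\eps\lesssim\Phi(\eps)$.
\end{proof}

\begin{proposition}\label{energy}
The system \eqref{da1}--\eqref{da2} has a unique solution, and
\[
\tnorm{u_h-r_hu}\lesssim\eps M_h(u)+\delta .
\]
\end{proposition}
\begin{proof}
We first prove the bound for an arbitrary solution. Put $\eta=u-r_hu$. By Lemma \ref{ritz} and \eqref{inverse},
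\[
h^{-k}N_h(\eta)+|r_hu|_s\lesssim M_h(u).
\]
Define $y_h\in V_h^0$ by $a(y_h,\mu)=\langle\delta f,\mu\rangle$ for all $\mu\in V_h^0$. Then $\|y_h\|_1\lesssim\delta$.

Suppose $\eps\le h^k$, so that $\beta=0$. Then $\tnorm{y_h}\lesssim\delta$ by \eqref{inverse}, and $w:=u_h-r_hu-y_h$ belongs to $Z_h$ by \eqref{da2}. Testing \eqref{da1} with $w$ eliminates the multiplier:
\[
\tnorm w^2=(\eta,w)_\chi+(\delta u_0-y_h,w)_\chi-\eps^2s(r_hu+y_h,w).
\]
By Lemma \ref{weight} the first term is at most $C\eps_hM_h(u)\|w\|_\chi$. By the Cauchy--Schwarz inequality the others are at most $C(\eps M_h(u)+\delta)\tnorm w$. The bound follows since $\eps_h\le\eps$.

Suppose $\eps>h^k$, so that $\beta=1$, and put $w:=u_h-r_hu$. Equation \eqref{da2} says that $\lambda_h=\Pi_hw-y_h$. Testing \eqref{da1} with $w$ gives
\[
\tnorm w^2=(\eta+\delta u_0,w)_\chi-\eps^2s(r_hu,w)+a(\Pi_hw,y_h).
\]
Now $\|\eta\|_0\lesssim h^{k+1}M_h(u)\le\eps M_h(u)$, and the Cauchy--Schwarz inequality suffices.

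For zero data, the bound with $u=0$ and $\delta=0$ gives $u_h=0$. Then \eqref{da1} with $v_h=\lambda_h$ gives $\lambda_h=0$. The square system is therefore invertible.
\end{proof}

\begin{theorem}\label{upper}
Let $u\in H^1(\Omega)$ satisfy \eqref{Poisson}, and let $u_h$ be given by \eqref{da1}--\eqref{da2} under {\rm(A)} or {\rm(B)}. Then
\[
\|u-u_h\|_{j,G}\lesssim\big(h^{k+1-j}+\Phi(\eps)\big)\big(M_h(u)+\eps^{-1}\delta\big).
\]
\end{theorem}
\begin{proof}
Lemma \ref{ritz} gives $\|u-r_hu\|_j\lesssim h^{k+1-j}M_h(u)$. Apply Propositions \ref{stab} and \ref{energy} to $u_h-r_hu$.
\end{proof}

For $k=m=1$, $j=0$ and $\eps=h$ this is \eqref{old}. The choice $\eps=h^2$ is also admissible. Thus, for exact data, multiplying the penalty of \cite{BHL} by $h^2$ gives the orders $h^{2\tau}$ in $L^2(G)$ and $h^{\min(1,2\tau)}$ in $H^1(G)$. A higher degree removes the loss altogether.

\begin{corollary}[Estimate of C\'ea type]\label{cea}
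Assume \eqref{holder}, and let $k\ge1$, $m\ge k+d-1$ and $\tau(k+m)>k+1-j$. Take $\gamma=0$ and $\eps=h^{(k+1-j)/\tau}$. Then for every solution $u\in H^1(\Omega)$ of \eqref{Poisson},
\[
\|u-u_h\|_{j,G}\lesssim h^{1-j}\inf_{v\in X_h^k}\|u-v\|_1+\eps^{\tau-1}\delta .
\]
\end{corollary}
\begin{proof}
For small $h$ we have $\eps_h\le\eps\le h^k$, so (B) holds. Also $\Phi(\eps)\lesssim\eps^\tau=h^{k+1-j}$. Insert \eqref{MB} in Theorem \ref{upper}.
\end{proof}

The best approximation is taken in $X_h^k$, while $u_h$ lies in the larger space $X_h^m$; both have dimension $\simeq h^{-d}$. For exact data and $u\in H^l(\Omega)$, with any real $l\in[1,k+1]$, the error is $O(h^{l-j})$. The method does not need to know $l$.

\begin{remark}
Theorem \ref{upper} holds for any Lipschitz subdomain $\omega\Subset\Omega$ if we take $\rho=h^\kappa$, with any fixed $\kappa\in(0,1)$, in the definitions of $\chi$ and $\eps_h$. Let $b$ be the regularized distance to $\partial\omega$ \cite[Chapter VI]{St}, so that \eqref{chi} still holds. In Lemma \ref{smooth}, replace $B_{r_1/2}$ by a fixed ball compactly contained in $\omega$. It remains to replace Lemma \ref{shell}. For harmonic $v$, the trace inequality in the layer and interpolation give
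\[
\|v\|_{0,\omega}\le C\|v\|_\chi+C\rho^{1/2}\|v\|_{1,\omega}\le C\|v\|_\chi+\tfrac12\|v\|_{0,\omega}+C_n\rho^{n/2}\|v\|_{n,\omega}.
\]
Since $\|v\|_{n,\omega}\lesssim\|v\|_0$, a large $n$ yields $\|v\|_{0,\omega}\lesssim\|v\|_\chi+\eps_h\|v\|_0$. This is all that Proposition \ref{stab} uses.
\end{remark}

\subsection{The effect of measurement error}
When bounds for the solution and the measurement error are known, a single choice of $\eps$ serves for all $G$ and both norms. The estimate then does not deteriorate under refinement.

\begin{corollary}\label{noise}
Let $\|u\|_{k+1}\le M$ and $\delta\le M$. Take $\gamma>0$ and $\eps=\max(\eps_h,\delta/M)$. Then
\[
\|u-u_h\|_{j,G}\lesssim M\big(h^{k+1-j}+\Phi(\eps_h)+\Phi(\delta/M)\big).
\]
If \eqref{holder} holds and $\tau(k+m)>k+1-j$, then
\[
\|u-u_h\|_{j,G}\lesssim h^{k+1-j}M+M^{1-\tau}\delta^\tau .
\]
\end{corollary}
\begin{proof}
Use Theorem \ref{upper}, \eqref{MA} and $\delta/\eps\le M$. Under the last condition, $\eps_h^\tau\lesssim h^{k+1-j}$.
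\end{proof}

For $M=1$ and $m$ large, the accuracy $\delta^\tau$ in $L^2(G)$ is therefore reached at $h\simeq\delta^{\tau/(k+1)}$. The estimates of \cite{MS} require $h\simeq\delta^{1/(k+1)}$.

In \cite[Definition 1]{BNO} an estimate
\begin{equation}\label{pair}
\|u-u_h\|_{0,G}\lesssim h^{\alpha_1k}\|u\|_{k+1}+h^{(\alpha_2-1)k}\delta,\qquad\alpha_1,\alpha_2\in(0,1),
\end{equation}
is called optimal if $\alpha_1/(1+\alpha_1-\alpha_2)$ equals the best H\"older exponent $\tau$. The construction of an optimal method with $\alpha_1>\tau$ is left open there, in the geometry of concentric balls. The results of \cite{MS} reach $\alpha_1=\tau(k+1)/k$. On polyhedra we obtain every pair, using elements of degree $k$ only.

\begin{corollary}
Let $m=k\ge1$ and $\gamma>0$, and assume \eqref{holder} with $j=0$. For all $\alpha_1,\alpha_2\in(0,1)$ with $\alpha_1/(1+\alpha_1-\alpha_2)=\tau$, the choice $\eps=h^{k(1+\alpha_1-\alpha_2)}$ gives \eqref{pair}.
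\end{corollary}
\begin{proof}
The exponent of $h$ in $\eps$ lies in $(0,2k)$, so (A) holds for small $h$. Moreover $\eps^\tau=h^{\alpha_1k}\ge h^{k+1}$ and $\eps^{\tau-1}=h^{(\alpha_2-1)k}$. Apply Theorem \ref{upper} and \eqref{MA}.
\end{proof}

\section{Error analysis - lower bounds}
Let $Y_h$ be the space of discontinuous piecewise polynomials of degree $m$, and let $\pi_h$ be the $L^2$-projection onto $Y_h$. A method whose test functions lie in $Y_h$ sees a source $f\in L^2(\Omega)$ only through $\pi_hf$. This covers conforming and nonconforming methods, and elementwise least squares terms. Following the theory of optimal recovery \cite{MR} and of finite element information \cite{We}, we define
\[
e(h,\delta):=\inf_{\mathcal A}\ \sup_{u,\,\delta u_0}\ \|u-\mathcal A(\pi_hf,\,u|_\omega+\delta u_0)\|_{j,G}.
\]
The infimum is over all maps $\mathcal A:Y_h\times L^2(\omega)\to H^j(G)$, linear or not. The supremum is over $\|u\|_{k+1}\le1$ with $f=-\Delta u\in L^2(\Omega)$, and over $\|\delta u_0\|_{0,\omega}\le\delta$.

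The main step is that a harmonic function of size $\eps_h$ in $\omega$ is close to a function for which all these data vanish.

\begin{proposition}\label{hide}
Fix $\kappa\in(0,1)$. Let $v$ be harmonic, with $\|v\|_{k+1}\le1$ and $\|v\|_{0,\omega}\le\eps_h$. Then there is $u$ with $\Delta u\in L^2(\Omega)$ such that
\[
u|_\omega=0,\quad\pi_h\Delta u=0,\quad\|u\|_{k+1}\lesssim1,\quad\|u-v\|_j\lesssim h^{k+1-j}+\eps_h^{1-\kappa}.
\]
\end{proposition}
\begin{proof}
We remove the low modes of $v$, cut off the rest near $\omega$, and cancel the moments of the resulting source by a small correction.

\emph{The cutoff.} Let $p$ be the Taylor polynomial of $v$ at the origin of degree
\[
n=\lceil\kappa|\log h|/\log(R'/r_1)\rceil\simeq\rho^{-1}.
\]
For small $h$ we have $n\ge m$. The expansion in the proof of Lemma \ref{shell} and interior regularity give
\[
\|p\|_{k+1}\lesssim\|p\|_{0,B_{R'}}\le(R'/r_1)^{n+d/2}\eps_h\lesssim h^{-\kappa}\eps_h\le\eps_h^{1-\kappa}.
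\]
By orthogonality and Lemma \ref{shell}, the function $v'=v-p$ satisfies $\|v'\|_{0,B_{r_1+3\rho}}\lesssim\eps_h$. Let $\phi\in C_0^\infty(B_{r_1+2\rho})$ be radial and equal to one on $B_{r_1+\rho}$, with $|D^l\phi|\lesssim\rho^{-l}$. Interior estimates for $v'$ give, for each fixed $l$,
\[
\|\phi v'\|_l\lesssim\rho^{-l}\eps_h\lesssim\eps_h^{1-\kappa}.
\]

Put $g=\Delta(\phi v')$. Then $\|g\|_0\lesssim\rho^{-2}\eps_h$, and $g$ vanishes outside the annulus $A=\{r_1+\rho<|x|<R\}$. On each centered sphere, $g$ is orthogonal to the spherical harmonics of degree at most $n$. On the unit sphere $\mathbb S$, the error of projecting a function onto these harmonics is at most $Cn^{-m-1}$ times its $H^{m+1}(\mathbb S)$-norm. Integration in the radius therefore gives $|(g,W)|\lesssim\rho^{m+1}\|g\|_0\|W\|_{m+1,A}$.

Since $n\ge m$, the function $g$ is orthogonal to all polynomials of degree $m$. The annuli $A$ are uniformly Lipschitz, so the Bramble--Hilbert lemma improves the last bound to
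\begin{equation}\label{osc}
|(g,W)|\lesssim\rho^{m+1}\|g\|_0\,|W|_{m+1,A}\qquad\forall W\in H^{m+1}(A).
\end{equation}

\emph{The moments of $g$.} Let $O=\Omega\setminus\overline\omega$. Equip $H_0^{k+2}(O)$ with the norm given by $\|\zeta\|_*^2=\sum_{l=0}^{k+2}h^{2l}|\zeta|_l^2$. For $y\in Y_h$ define
\[
[y]:=\sup_{0\ne\zeta\in H_0^{k+2}(O)}\frac{(\Delta\zeta,y)}{\|\zeta\|_*}.
\]
If $Q_F\subset O$, let $[y]_F$ be the same supremum over $H_0^{k+2}(Q_F)$. By bounded overlap, $\sum_F[y]_F^2\lesssim[y]^2$.

Let $p_K$ be the polynomial $y|_K$. If $[y]_F=0$, then $y$ is harmonic in $Q_F$, hence analytic there, and so $p_F=0$. After a similarity, $Q_F$ is the unit ball cut in half by a fixed hyperplane. Comparing seminorms on the finite dimensional space of pairs of polynomials, and scaling back, we obtain
\[
\|p_F\|_{0,Q_F}\lesssim h^2[y]_F .
\]
As $h/\rho\to0$, all balls $Q_F$ within distance $Ch$ of $A$ lie in $O$. Lemma \ref{glue} thus provides $W$ with
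\[
\|y-W\|_{0,A}+h^{m+1}|W|_{m+1,A}\lesssim h^2[y].
\]
Together with \eqref{osc} this yields
\begin{equation}\label{moments}
|(g,y)|\lesssim\rho^{-2}\eps_h\big(1+(\rho/h)^{m+1}\big)h^2[y]\lesssim\eps_h(\rho/h)^{m-1}[y]=h^{k+1}[y].
\end{equation}

\emph{The correction.} Let $Ty\in H_0^{k+2}(O)$ be the Riesz representative of $\zeta\mapsto(\Delta\zeta,y)$, so that $\|Ty\|_*=[y]$. By \eqref{moments}, $Ty\mapsto(g,y)$ is a well defined functional on $TY_h$ of norm $O(h^{k+1})$. Its Riesz representative $\zeta$ satisfies
\[
(\Delta\zeta,y)=(g,y)\quad\forall y\in Y_h,\qquad\|\zeta\|_*\lesssim h^{k+1}.
\]
In particular $\|\zeta\|_{k+1}\lesssim1$ and $\|\zeta\|_j\lesssim h^{k+1-j}$. Extend $\zeta$ by zero and set $u=(1-\phi)v'+\zeta$. Then $u=0$ in $\omega$, and $\Delta u=\Delta\zeta-g$ is orthogonal to $Y_h$. The two bounds follow from $u-v=\zeta-p-\phi v'$.
\end{proof}

\begin{theorem}\label{lower}
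Assume that $G\not\subset\overline\omega$. For all $h\le h_0$ and $0\le\delta\le1$,
\[
e(h,\delta)\simeq h^{k+1-j}+\Phi\big(h^{k+m}|\log h|^{m-1}\big)+\Phi(\delta).
\]
The method \eqref{da1}--\eqref{da2}, with $\gamma>0$ and $\eps=\max(\eps_h,\delta)$, attains this error up to a constant.
\end{theorem}
\begin{proof}
Since $V_h^0\subset Y_h$, the method is one of the maps $\mathcal A$. The upper bound is Corollary \ref{noise}.

For the lower bound, suppose that $\|u\|_{k+1}\le1$, $\pi_h\Delta u=0$ and $\|u\|_{0,\omega}\le\delta$. Both $u$ and $-u$ are then compatible with the data $(0,0)$, so
\begin{equation}\label{two}
e(h,\delta)\ge\|u\|_{j,G}.
\end{equation}
Taking $u$ harmonic gives $e(h,\delta)\ge\Phi(\delta)$.

Next choose an element $K\subset G\setminus\overline\omega$ and a ball in $K$ with center $x_0$ and radius $ch$. Fix $0\ne\psi\in C_0^\infty(B_1)$ and let $u(x)=(\partial_1^m\psi)((x-x_0)/(ch))$. Integration by parts shows that $\pi_h\Delta u=0$, and scaling shows that $\|u\|_{j,G}\gtrsim h^{k+1-j}\|u\|_{k+1}$. After normalization, \eqref{two} gives $e(h,\delta)\gtrsim h^{k+1-j}$.

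Applying \eqref{two} to a fixed multiple of the function in Proposition \ref{hide}, and taking the supremum over $v$, we now obtain
\begin{equation}\label{last}
\Phi(\eps_h)\lesssim e(h,\delta)+h^{k+1-j}+\eps_h^{1-\kappa}\lesssim e(h,\delta)+\eps_h^{1-\kappa}.
\end{equation}
It remains to absorb the last term. After a rotation, $G$ contains a cube on which $x_1\ge r'$, for some $r'>r_1$. For large $\nu$ the harmonic function $v=\exp(\nu x_1)\cos(\nu x_2)$ satisfies
\[
\|v\|_{0,G}\gtrsim\exp(\nu r'),\quad\|v\|_{0,\omega}\lesssim\exp(\nu r_1),\quad\|v\|_{k+1}\lesssim\exp(\nu R').
\]
Taking $t=\exp(-\nu(R'-r_1))$, we find for small $t$ that
\begin{equation}\label{below}
\Phi(t)\gtrsim t^{\tau'},\qquad\tau'=\frac{R'-r'}{R'-r_1}<1 .
\end{equation}
Fix $\kappa<1-\tau'$. Then $\eps_h^{1-\kappa}=o(\Phi(\eps_h))$, and \eqref{last} gives $\Phi(\eps_h)\lesssim e(h,\delta)$ for small $h$.
\end{proof}

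\begin{remark}
With exact data and degree $m$, the order $h^{k+1-j}$ is thus attainable if and only if $\Phi(\eps_h)\lesssim h^{k+1-j}$. The exponent $\tau'$ in \eqref{below} can be made arbitrarily small by letting $G$ approach a point of $\overline\Omega$ farthest from the origin. Hence, for $k\ge1$, no fixed degree gives the full order on every $G\Subset\Omega$, and the dependence of $m$ on $\tau$ in Corollary \ref{cea} cannot be removed. The lower bound concerns general source terms. It does not apply to a method designed for one known source, such as $f=0$.
\end{remark}

\end{document}
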